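\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Contested Goods: maximin guarantees in polynomial time for subadditive utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ agents claims a set of indivisible goods, and no good is claimed more than $d$ times. If utilities are subadditive and $d$ is a power of two, Feige showed that the goods can be divided so that everyone keeps a fraction $1/d$ of the value of her claim, up to $d-1$ goods. The best published maximin guarantees rest on this lemma, and no efficient algorithm for it was known. We give one. It is deterministic, asks $O(dn^{2}m)$ yes/no questions when there are $m$ goods, and works for every $d$.

As a consequence, once the agents have reported their maximin partitions, an allocation giving each of them $1/8$ of her maximin share can be found with value queries in expected polynomial time. This matches the existence theorem of Feige and Fine. If no partitions are reported, demand queries deliver $1/19$ of the anyprice share, hence of the maximin share; the previous algorithm delivered $1/271$ of the latter.
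\end{abstract}

\section{Introduction and the main results}

When the goods to be divided are indivisible, the usual measure of what an agent can ask for is her \textit{maximin share}: she splits the goods in $n$ bundles and evaluates the worst one. If utilities are only assumed to be monotone and subadditive, we cannot promise everyone more than half of this share \cite{GHS}. That we can promise a constant fraction was discovered very recently: $1/8$ by Feige and Fine \cite{FF}, and $1/9$ by Neogi, Pashkovich and Swamy \cite{NPS}.

Both proofs start by promising some goods twice. They build a profile of \textit{claims} $S_{1},\dots,S_{n}$, each valuable to its owner, in which no good appears more than $d=2$ times. Then they settle the conflicts by a lemma of Feige \cite{F25}: if $d$ is a power of two, there are disjoint shares $A_{i}\subseteq S_{i}$ such that
\begin{equation}
u_{i}(A_{i})\geq \frac{1}{d}\Big(u_{i}(S_{i})-(d-1)\max_{a\in S_{i}}u_{i}(\{a\})\Big)\text{ for all }i. \label{feige}
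\end{equation}

The proof of this lemma is not constructive. For that reason Feige and Fine leave open whether their guarantees can be reached in polynomial time (\cite{FF}, Section 1.1). Neogi, Pashkovich and Swamy list three obstacles (\cite{NPS}, Section 1.1): the lemma itself, a linear program that they cannot solve even with demand queries, and the computation of the maximin partitions. Going around all three takes them from $1/9$ down to $1/271$. We remove the first two obstacles at no cost in the guarantee.

Our first main result, Theorem 1 in Section 4, is that a simple rule, called \textit{Raise \& Release}, achieves (\ref{feige}) in polynomial time for every $d$. It only asks an agent whether the set she currently holds is good enough.

The idea is already visible when Ann and Bob claim the same goods. Place the goods on a circle and give each agent an arc. Whoever is unhappy with her arc extends it clockwise by one good, at the expense of the other. If this chase stops, both are happy. If it goes on, each of them holds an arc that she finds too poor once the last good she took is deleted. By subadditivity the rest of the circle is then good enough for her, so Ann and Bob swap their arcs.

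With many agents and arbitrary claims, the chase becomes an ascending auction. When it does not stop, it isolates a group of agents who outbid everyone else, and who are \textit{all} unhappy up to one good (Lemma 1). The agents outside this group are served. Those inside release the goods they hold, and keep claiming only those they did not get. Every good still in dispute loses a claimant, so $d$ rounds are enough.\medskip

Our second main result, Theorem 2 in Subsection 5.3, is about fair shares. Suppose each agent reports a partition of the goods in $n$ bundles, for instance a maximin partition. With value queries only, and in expected polynomial time, we give her $1/8$ of the utility of her worst bundle. In the same way we reach $1/9$ of the anyprice share. These are the two ratios proven to exist in \cite{FF}. We never solve the troublesome linear program. Instead we run the construction with tentative prices, and each time it fails it hands us a set with which to correct them.

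Computing a maximin partition is a one-person problem, NP-hard even for an additive utility. If the agents report nothing and answer demand queries, our guarantee is $1/19$ of the anyprice share.

\section{Relevant literature}

The maximin share is due to Budish \cite{Bud} and the anyprice share to Babaioff, Ezra and Feige \cite{BEF}. For subadditive utilities, Ghodsi et al. \cite{GHS} guarantee a fraction of order $1/\log m$ of the maximin share and prove the upper bound $1/2$, which is attained if there are at most four agents \cite{CCMS}. After \cite{FH} and \cite{SS}, the guarantee was raised to the order of $1/\log\log n$ by Feige \cite{F25}, to $1/\log^{\ast}n$ by Li and Sun \cite{LS}, and to a constant in \cite{FF} and \cite{NPS}. These last four results all go through (\ref{feige}). The polynomial algorithm of \cite{NPS} avoids (\ref{feige}) by splitting the goods at random and using a concentration inequality. We do not improve the existence bound of \cite{FF}; our contribution is to compute it.

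Section 5 follows the plan of \cite{FF} and \cite{NPS}, in which two allocations together serve everybody. The first allocation (our Lemma 2) lets each agent bid against independent copies of her competitors. This technique comes from \cite{F09}, \cite{FFGL} and \cite{SS}, and its efficient bidding form from MacRury et al. \cite{MNP}. The second (our Lemma 3) is a local search in the tradition of \cite{GHS}, with the potential function of \cite{FF}. We prove both lemmas in the form we need, but they are not new. Likewise the gain from $1/9$ to $1/8$ is Lemma 1.1 in \cite{FF}, and the cutting of bundles in the proof of Theorem 2 $iii)$ is as in \cite{DLRV} and \cite{NPS}.

Our two additions borrow from classical algorithms. Raise \& Release resembles the ascending auction of Demange, Gale and Sotomayor \cite{DGS}, and it finds a cut at a gap between counters as one does in the push-relabel method for flows \cite{GT}. The correction of prices in Subsection 5.2 combines multiplicative weights \cite{AHK} with the idea, found in Carr et al. \cite{CFLP}, that a failed rounding can supply a violated constraint.

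\section{Dividing indivisible goods}

\subsection{Basic definitions}

The set of goods is $\Omega=\{1,\dots,m\}$ and there are $n$ agents. A utility $u$ maps the subsets of $\Omega$ to $\mathbb{R}_{+}$, with $u(\varnothing)=0$. It is always \textit{monotone}: $S\subseteq T\Rightarrow u(S)\leq u(T)$. It is \textit{subadditive} if $u(S\cup T)\leq u(S)+u(T)$ for all $S,T$. An \textit{allocation} is a profile of $n$ disjoint shares. Goods left over can be added to any share, so we ignore them.

A \textit{value query} returns $u(S)$ for a given $S$. A \textit{demand query} returns, for given prices $p\in\mathbb{R}_{+}^{\Omega}$, a set maximizing $u(S)-p(S)$, where $p(S)=\sum_{a\in S}p(a)$.

A \textit{lottery} is a probability distribution on the subsets of $\Omega$, given as an explicit list of sets with positive rational probabilities. Its \textit{load} is the largest probability with which a given good belongs to the random set.

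Utilities are rational numbers. Polynomial time means polynomial in $n$, $m$, the binary length of utilities, and the size of the input. Our randomized algorithms always return a correct answer; only their running time is random.

\subsection{Three utility benchmarks}

\noindent\textbf{Definition 1} \textit{The maximin share $MMS(u;n)$ is the largest $z$ such that $\Omega$ has a partition in $n$ bundles each worth at least $z$. The anyprice share $APS(u;n)$ is the largest $z$ such that there is a lottery of load at most $1/n$ whose sets are all worth at least $z$.}

The second definition is equivalent to the one in terms of prices \cite{BEF}. Drawing a bundle of a partition uniformly shows that $MMS(u;n)\leq APS(u;n)$.

The third benchmark applies to a claim $S$. It is the min-max share of Bouveret and Lema\^{\i}tre \cite{BL}, except that a few goods can be set aside.

\noindent\textbf{Definition 2} \textit{For $S\subseteq\Omega$ and an integer $d\geq 1$,}
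\[
minMax(u;S,d)=\min\ \max_{1\leq r\leq d}u(P_{r}),
\]
\textit{where the minimum is over all partitions $S=Z\cup P_{1}\cup\dots\cup P_{d}$ with $|Z|\leq d-1$. Parts may be empty.}

If $u$ is subadditive and no good in $S$ is worth more than $\delta$, each such partition gives $u(S)\leq(d-1)\delta+d\max_{r}u(P_{r})$. Therefore
\begin{equation}
minMax(u;S,d)\geq\frac{u(S)-(d-1)\delta}{d}. \label{mm}
\end{equation}

\section{The Raise \& Release rule}

In this section utilities need not be subadditive. Agent $i$ has a claim $S_{i}\subseteq\Omega$. When asked about a set, she \textit{accepts} or \textit{rejects} it. We call her \textit{consistent} if her answer depends only on the set, and she rejects every subset of a set that she rejects.

\noindent\textbf{Definition 3:} \textit{the auction.}

\noindent\textit{Fix a set $N$ of at most $n$ agents and their claims. Each agent $i\in N$ has an integer counter $t_{i}$, initially $0$, and bids}
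\[
\left\lfloor\frac{t_{i}+a}{m}\right\rfloor\text{ \textit{on each good} }a\in S_{i}.
\]
\textit{At all times a claimed good is held by the highest bidder among its claimants, ties going to the agent of smallest index. As long as some agent $i$ has $t_{i}<nm$ and rejects the set she holds, pick one such agent and add $1$ to her counter.}

The auction stops after at most $n^{2}m$ raises. We use two features of the bids. First, raising $t_{i}$ by $1$ increases $\lfloor(t_{i}+a)/m\rfloor$ for exactly one $a\in\Omega$. Hence a raise brings at most one good to agent $i$, and brings nothing to anyone else. Second, if $t_{i}\geq t_{j}+m$ then $i$ bids strictly more than $j$ on every good that they both claim.

Let $A_{i}$ be the set held by $i$ at the end. We define the \textit{top group} $U\subseteq N$ as follows. If no counter has reached $nm$, then $U=\varnothing$. Otherwise list the number $0$ and the final counters in weakly increasing order. There are at most $n$ consecutive differences and they add up to $nm$, so one of them is at least $m$. Choose such a gap, and let $U$ be the set of agents whose counter is at or above its upper end.\smallskip

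\noindent\textbf{Lemma 1}

\noindent$i)$ \textit{Every agent $i\in N\setminus U$ accepts $A_{i}$.}

\noindent$ii)$ \textit{Every good claimed by an agent in $U$ is held by an agent in $U$.}

\noindent$iii)$ \textit{If $i\in U$ is consistent, she rejects $A_{i}\setminus Z$ for some $Z\subseteq A_{i}$ with $|Z|\leq1$. If moreover no other agent in $N$ claims a good of $S_{i}$, she rejects $S_{i}$.}\smallskip

\noindent\textbf{Proof.} \textit{Statement} $i)$. An agent outside $U$ has $t_{i}<nm$, so the auction would go on if she rejected $A_{i}$.

\textit{Statement} $ii)$. If $i\in U$ and $j\in N\setminus U$ we have $t_{i}\geq t_{j}+m$, so $j$ holds no good of $S_{i}$.

\textit{Statement} $iii)$. Agent $i$ has $t_{i}\geq m>0$, so her counter was raised at least once. Let $A$ be the set she held, and rejected, just before her last raise. That raise brought her at most one good, and afterwards she could only lose goods. Thus $Z=A_{i}\setminus A$ has at most one element, and she rejects $A_{i}\setminus Z\subseteq A$. If nobody contests her claim she holds $S_{i}$ throughout, so $A=S_{i}$. $\blacksquare$\smallskip

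\noindent\textbf{Definition 4:} \textit{the Raise \& Release rule with $d$ rounds.}

\noindent\textit{Initially all agents are active, with claims $S_{i}^{1}=S_{i}$. In round $r=1,\dots,d$, run the auction between the active agents with the claims $S_{i}^{r}$. Write $A_{i}^{r}$ for the final holdings and $U^{r}$ for the top group. Each active agent outside $U^{r}$ receives $A_{i}^{r}$ and leaves. Each agent in $U^{r}$ releases what she holds, and stays active with the claim}
\[
S_{i}^{r+1}=S_{i}^{r}\setminus A_{i}^{r}.
\]
\textit{An agent still active after round $d$ receives nothing.}\smallskip

\noindent\textbf{Theorem 1}

\noindent\textit{Fix the claims $S_{1},\dots,S_{n}$ and integers $1\leq d_{i}\leq d$ such that each good of $S_{i}$ belongs to at most $d_{i}$ claims.}

\noindent$i)$ \textit{Raise \& Release with $d$ rounds runs in time polynomial in $d,n,m$, asks $O(dn^{2}m)$ questions, and returns an allocation in which each agent's share is a subset of her claim.}

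\noindent$ii)$ \textit{Let agent $i$ have a monotone utility and a target $\gamma_{i}\leq minMax(u_{i};S_{i},d_{i})$. By accepting exactly the sets worth at least $\gamma_{i}$, she secures a share worth at least $\gamma_{i}$, whatever the other agents answer.}

\noindent$iii)$ \textit{If utilities are subadditive, an allocation satisfying (\ref{feige}) can be computed deterministically in polynomial time, with $O(dn^{2}m)$ value queries. This holds for every $d$.}\smallskip

\noindent\textbf{Proof.} \textit{Statement} $i)$. A raise changes the holdings of at most two agents, so after the initial questions it calls for at most two new ones. There are at most $n^{2}m$ raises in each round.

The shares handed out in round $r$ are disjoint, and $A_{i}^{r}\subseteq S_{i}^{r}\subseteq S_{i}$. By Lemma 1 $ii)$ they contain no good claimed by an agent in $U^{r}$, so they are also disjoint from all the shares handed out later.

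\textit{Statement} $ii)$. Agent $i$ is consistent because $u_{i}$ is monotone. If she leaves in some round, she accepts her share by Lemma 1 $i)$. So we assume that $i\in U^{r}$ for $r=1,\dots,d_{i}$ and derive a contradiction.

We check by induction on $r\leq d_{i}$ that in round $r$ each good of $S_{i}^{r}$ has at most $d_{i}-r+1$ active claimants. This is our assumption if $r=1$. Take now $a\in S_{i}^{r+1}\subseteq S_{i}^{r}$. At the end of round $r$, this good is held by an agent in $U^{r}$, who claims it in round $r$ and no longer claims it in round $r+1$. As claims never grow, $a$ has lost at least one claimant.

In round $d_{i}$, then, nobody contests $S_{i}^{d_{i}}$, and by Lemma 1 $iii)$ agent $i$ rejects $P_{d_{i}}=S_{i}^{d_{i}}$. By the same statement, for each $r<d_{i}$ she rejects $P_{r}=A_{i}^{r}\setminus Z_{r}$, where $Z_{r}\subseteq A_{i}^{r}$ has at most one element. The sets $P_{1},\dots,P_{d_{i}}$ and $Z=\bigcup_{r<d_{i}}Z_{r}$ partition $S_{i}$, and $|Z|\leq d_{i}-1$. Therefore
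\[
minMax(u_{i};S_{i},d_{i})\leq\max_{r}u_{i}(P_{r})<\gamma_{i},
\]
the desired contradiction.

\textit{Statement} $iii)$. Take $d_{i}=d$ and let $\gamma_{i}$ be the right-hand side of (\ref{feige}), or $0$ if $S_{i}$ is empty. It is computed with at most $m+1$ value queries, and (\ref{mm}) allows us to apply statement $ii)$. $\blacksquare$\smallskip

The bound (\ref{feige}) cannot be improved. If $d$ agents claim the same $kd+d-1$ goods and $u_{i}(S)=|S|$, someone gets at most $k$ goods, and $k$ is the right-hand side of (\ref{feige}).

\textit{Remark 1. For $d=2$ an agent needs no numerical target. Let her accept $A\subseteq S_{i}$ if $A=S_{i}$, or if $u_{i}(A)\geq u_{i}(S_{i}\setminus(A\cup\{a\}))$ for some $a\in S_{i}\setminus A$. She is consistent, and for any $a\in S_{i}$ she accepts the better part of any partition of $S_{i}\setminus\{a\}$ in two. The proof of statement $ii)$ then shows that she leaves with a share she accepts. So with monotone utilities we find in polynomial time an allocation where, up to one good, no agent prefers the whole rest of her claim to her share.}

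\section{Maximin and anyprice shares in polynomial time}

From now on utilities are subadditive. For $k=1,2,3$ we write
\[
u^{k}(S)=\min_{|Z|\leq k}u(S\setminus Z),
\]
which is computed with $O(m^{k})$ value queries. Given a target $\gamma_{i}>0$, we say that $S$ is \textit{of grade $k$} for agent $i$ if $u_{i}^{k}(S)\geq2k\gamma_{i}$. A set of grade $3$ is of grade $2$, and a set of any grade is not empty.

Monotonicity and subadditivity give $u^{k+l}(S\cup T)\leq u^{k}(S)+u^{l}(T)$. Hence, for $k+l\leq3$,
\begin{equation}
S\cup T\text{ is of grade }k+l\ \Longrightarrow\ S\text{ is of grade }k\text{ or }T\text{ is of grade }l. \label{grade}
\end{equation}
Moreover, if $S=Z\cup P_{1}\cup P_{2}$ with $|Z|\leq1$, then $u^{1}(S)\leq u(P_{1})+u(P_{2})$. So
\begin{equation}
S\text{ is of grade }1\text{ for }i\ \Longrightarrow\ minMax(u_{i};S,2)\geq\gamma_{i}. \label{one}
\end{equation}

All three parts of Theorem 2 follow from the next result.\smallskip

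\noindent\textbf{Proposition 1} \textit{Let $n\geq2$. Suppose we are given, for each agent $i$, a target $\gamma_{i}>0$ and a lottery $\lambda_{i}$ of load at most $1/n$ whose sets are of grade $3$ for her. With value queries, we can find in expected polynomial time an allocation in which each agent $i$ gets at least $\gamma_{i}$.}\smallskip

By (\ref{one}) and Theorem 1 it is enough to find claims of grade $1$ using each good at most twice. This takes the next two subsections.

\subsection{Two partial allocations}

The first allocation is likely to serve an agent if we know many sets of grade $2$ for her that overlap little. A \textit{certificate of level $K$} for agent $i$, where $K\geq1$ is an integer, is a lottery whose sets are of grade $2$ for her and whose load is at most
\[
\frac{1}{K(n-\frac12)}.
\]
For instance $\lambda_{i}$ is a certificate of level $1$. A lottery of non empty sets has load at least $1/m$, so every certificate has level $K\leq m$.\smallskip

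\noindent\textbf{Lemma 2} (after \cite{MNP}, \cite{FF}, \cite{NPS}) \textit{Given a certificate $\mu_{i}$ of level $K_{i}$ for each agent $i$, we can find in expected polynomial time a set $R$ of agents and disjoint sets $G_{i}$, $i\notin R$, such that $G_{i}$ is of grade $1$ for $i$ and}
\begin{equation}
\sum_{i\in R}(K_{i}+1)\leq n. \label{rest}
\end{equation}

\noindent\textbf{Proof.} Consider $n$ infinite rooted trees whose nodes are labelled by agents. The root of the $i$-th tree is labelled $i$. A node labelled $j$ has $K_{j}$ groups of children, and each group has one node labelled by each of the $n-1$ agents other than $j$. Each node $v$ labelled $j$ draws a set $T_{v}$ from $\mu_{j}$, and all draws are independent.

Let $b_{v}(a)$ be the largest number of nodes in a downward path that starts at $v$ and whose sets all contain the good $a$. Thus $b_{v}(a)=0$ if $a\notin T_{v}$, and otherwise $b_{v}(a)=1+\max_{w}b_{w}(a)$, where $w$ runs over the children of $v$.

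Say that $a$ \textit{reaches} a node if it belongs to the sets of all strict ancestors of this node. A node labelled $j$ that is reached by $a$ passes it on to its $K_{j}(n-1)$ children with probability at most $1/(K_{j}(n-\frac12))$. So in each tree the expected number of nodes at depth $h$ reached by $a$ is at most $\theta^{h}$, where $\theta=(n-1)/(n-\frac12)$. As $\sum_{h\geq0}\theta^{h}=2n-1$, all the numbers $b_{v}(a)$ are almost surely finite. To compute them at the roots we only generate the nodes reached by some good, and their expected number is at most $nm(2n-1)$.

Write $b_{i}$ and $T_{i}$ for the vector and the set at the $i$-th root, and let
\[
G_{i}=\{a: b_{i}(a)>b_{j}(a)\text{ for all }j\neq i\}.
\]
These sets are disjoint. Fix $i$. Put $y^{0}=\max_{j\neq i}b_{j}$, and for $1\leq r\leq K_{i}$ let $y^{r}$ be the maximum of the vectors $b_{w}$ over the $r$-th group of children of the $i$-th root; maxima are taken good by good. The vectors $y^{0},\dots,y^{K_{i}}$ are independent, identically distributed, and independent of $T_{i}$. Define
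\[
H_{r}=\{a\in T_{i}: y^{r}(a)\leq\max_{s\neq r}y^{s}(a)\}\text{ for }0\leq r\leq K_{i}.
\]
All these numbers are integers, so $G_{i}=H_{0}$. A good of $T_{i}$ is missing from at most one $H_{r}$, so $H_{r}\cup H_{s}=T_{i}$ whenever $r\neq s$. By (\ref{grade}) at most one $H_{r}$ fails to be of grade $1$. By symmetry $G_{i}$ fails with probability at most $1/(K_{i}+1)$.

Let $R$ be the set of agents for whom $G_{i}$ is not of grade $1$. The left-hand side of (\ref{rest}) is a non negative integer of expectation at most $n$. By Markov's inequality, (\ref{rest}) holds with probability at least $1/(n+1)$. We repeat the experiment until it does. $\blacksquare$\smallskip

The second allocation is for the agents in $R$. It uses prices and no utilities at all.\smallskip

\noindent\textbf{Lemma 3} (after \cite{FF}) \textit{Let $R$ satisfy (\ref{rest}) and put $k_{i}=K_{i}+1$. For each $i\in R$ let $p_{i}$ be any non negative rational prices with $p_{i}(\Omega)=nk_{i}$. We can find in polynomial time, for each $i\in R$, a set $B_{i}$ of the lottery $\lambda_{i}$ and a subset $A_{i}\subseteq B_{i}$, such that the $A_{i}$ are disjoint and $p_{i}(B_{i}\setminus A_{i})<1$.}\smallskip

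\noindent\textbf{Proof.} If some set $B$ of $\lambda_{i}$ has $p_{i}(B)<1$, take $B_{i}=B$, $A_{i}=\varnothing$, and ignore agent $i$. We can thus assume $p_{i}(B)\geq1$ for all $i\in R$ and all sets $B$ of $\lambda_{i}$.

Start from arbitrary sets $B_{i}$ of the lotteries and from $A_{i}=\varnothing$. Define
\[
\Phi=\sum_{i\in R}\Phi_{i},\text{ where }\Phi_{i}=k_{i}\,\frac{1-p_{i}(B_{i}\setminus A_{i})}{p_{i}(B_{i})}.
\]
We always have $|\Phi_{i}|\leq k_{i}$, hence $|\Phi|\leq n$.

Suppose $p_{i}(B_{i}\setminus A_{i})\geq1$ for some $i$, so that $\Phi_{i}\leq0$. Consider the following move: draw $B$ from $\lambda_{i}$, replace both $B_{i}$ and $A_{i}$ by $B$, and replace $A_{j}$ by $A_{j}\setminus B$ for $j\neq i$. The expectation of $p_{i}(B)$ is at most $p_{i}(\Omega)/n=k_{i}$. By Jensen's inequality the new value $k_{i}/p_{i}(B)$ of $\Phi_{i}$ has expectation at least $1$. For $j\neq i$ the term $\Phi_{j}$ drops by $k_{j}p_{j}(A_{j}\cap B)/p_{j}(B_{j})$, of which the expectation is at most $k_{j}/n$. The expected increase of $\Phi$ is therefore at least
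\[
1-\frac{n-k_{i}}{n}\geq\frac{2}{n}.
\]
We try all the sets of $\lambda_{i}$ and make the best move. After at most $n^{2}$ moves, no agent has $p_{i}(B_{i}\setminus A_{i})\geq1$. $\blacksquare$

\subsection{Learning the prices}

If every set of grade $2$ had price at least $1$, then $B_{i}\setminus A_{i}$ would not be of grade $2$, and $A_{i}$ would be of grade $1$ by (\ref{grade}). The existence proofs obtain prices with this kind of property from a linear program with one constraint per valuable set. We only pay attention to the constraints that make Lemma 3 fail.

Each agent $i$ keeps a certificate, of level $K_{i}$, and a list $\mathcal{L}_{i}$ of sets, in which repetitions are allowed. Let $c_{i}(a)$ be the number of sets in $\mathcal{L}_{i}$ that contain $a$. With $k_{i}=K_{i}+1$ and $\varepsilon=1/(5n)$, her current prices are
\begin{equation}
p_{i}(a)=nk_{i}\,\frac{(1+\varepsilon)^{c_{i}(a)}}{\sum_{a'\in\Omega}(1+\varepsilon)^{c_{i}(a')}}. \label{price}
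\end{equation}

\noindent\textbf{Lemma 4} \textit{Keep $k_{i}$ fixed and start from an empty list. Suppose we append $25n^{3}mk_{i}$ sets one after the other, each of price less than $1$ at the prices (\ref{price}) in force just before it is appended. Then the uniform lottery on the list has load at most $1/(k_{i}(n-\frac12))$.}

The proof is in the Appendix.\smallskip

\noindent\textbf{Proof of Proposition 1.} Start with $K_{i}=1$, $\mu_{i}=\lambda_{i}$ and empty lists. Then repeat the following steps.

\textit{Step 1.} Apply Lemma 2 to the current certificates, to get $R$ and the sets $G_{i}$.

\textit{Step 2.} Apply Lemma 3 to $R$ with the prices (\ref{price}), to get the sets $A_{i}\subseteq B_{i}$.

\textit{Step 3.} If $A_{i}$ is of grade $1$ for every $i\in R$, let $S_{i}=A_{i}$ for $i\in R$ and $S_{i}=G_{i}$ for $i\notin R$. Run Raise \& Release with two rounds, these claims and the targets $\gamma_{i}$, and stop.

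\textit{Step 4.} Otherwise pick $i\in R$ for whom $A_{i}$ is not of grade $1$, and append $B_{i}\setminus A_{i}$ to $\mathcal{L}_{i}$. If this list now has $25n^{3}mk_{i}$ entries, replace $\mu_{i}$ by the uniform lottery on the list, add $1$ to $K_{i}$, and empty the list. Go back to Step 1.\smallskip

In Step 3 each good belongs to at most one $G_{i}$ and at most one $A_{i}$, and all claims are of grade $1$. By (\ref{one}) and Theorem 1, every agent reaches her target.

In Step 4 the set $B_{i}$ is of grade $3$ and $A_{i}$ is not of grade $1$, so by (\ref{grade}) the appended set is of grade $2$. Its price is less than $1$ by Lemma 3. By Lemma 4 a full list is therefore a certificate of level $k_{i}=K_{i}+1$, and $\mu_{i}$ remains a certificate of the current level.

Levels never exceed $m$, so each agent appends $O(n^{3}m^{3})$ sets in all, and the algorithm stops after $O(n^{4}m^{3})$ iterations. The exponents in (\ref{price}) are polynomially bounded, so the prices have polynomial binary length. Each iteration takes expected polynomial time, whatever happened before. $\blacksquare$

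\subsection{Three guarantees}

\noindent\textbf{Theorem 2}

\noindent\textit{Fix $n$ agents with monotone subadditive utilities. Each of the following allocations can be found in expected polynomial time.}

\noindent$i)$ \textit{If each agent $i$ reports a partition of $\Omega$ in $n$ bundles worth at least $z_{i}$: an allocation giving her at least $z_{i}/8$, using value queries only. With maximin partitions this is $\frac18MMS(u_{i};n)$.}

\noindent$ii)$ \textit{If each agent $i$ reports a lottery of load at most $1/n$ whose sets are worth at least $z_{i}$: an allocation giving her at least $z_{i}/9$, using value queries only. With optimal lotteries this is $\frac19APS(u_{i};n)$.}

\noindent$iii)$ \textit{With no reports: an allocation giving each agent $i$ at least $\frac1{19}APS(u_{i};n)$, hence at least $\frac1{19}MMS(u_{i};n)$, using value and demand queries.}\smallskip

\noindent\textbf{Proof.} In each case we first serve some agents with at most two goods, then apply Proposition 1 to the remaining agents and goods. We write $n'$ for the current number of agents. An agent whose target is $0$ leaves with nothing. If $n'$ falls to $1$, the last agent takes all the remaining goods.\smallskip

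\textit{Statement} $i)$. Put $\gamma_{i}=z_{i}/8$. In a first stage, as long as some agent values a remaining good at $\gamma_{i}$ or more, she takes it and leaves. Whenever an agent leaves with one good or with nothing, each other agent crosses out one of her bundles: the one containing that good if there is one, and any bundle otherwise. After this stage each agent has $n'$ intact disjoint bundles worth at least $8\gamma_{i}$. If $n'=1$ we are done. If not, every remaining good is worth less than $\gamma_{i}$ to every remaining agent $i$.

In a second stage each agent arranges these bundles in \textit{clusters}, at first one bundle per cluster. As long as some agent values a pair of remaining goods at $\gamma_{i}$ or more, she takes this pair and leaves. Each other agent then merges two of her clusters, chosen so as to include all those (at most two) that meet the pair. So each agent always has $n'$ clusters. By induction a cluster of $r$ bundles has lost at most $2(r-1)$ goods, because $2(r-1)+2(r'-1)+2=2(r+r'-1)$.

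If a single agent is left, one of her bundles has lost at most one good, and she gets at least $7\gamma_{i}$. Otherwise no remaining pair is worth $\gamma_{i}$ to a remaining agent $i$. Let $B$ be the set of remaining goods in one of her clusters, made of $r$ bundles, and let $Z\subseteq B$ have at most three elements.

If $r=1$, then $B$ is an intact bundle. Also $u_{i}(Z)<2\gamma_{i}$, since $Z$ is covered by a pair and a single good. If $r\geq2$, at most $2r+1<3r$ goods of the cluster are lost or in $Z$, so one of its bundles lies in $B\setminus Z$ except for at most two goods, each worth less than $\gamma_{i}$. In both cases $u_{i}(B\setminus Z)\geq6\gamma_{i}$.

Thus $B$ is of grade $3$, and Proposition 1 applies to the uniform lotteries on the $n'$ sets $B$.\smallskip

\textit{Statement} $ii)$. Put $\gamma_{i}=z_{i}/9$. As long as some agent values a remaining good $a$ at $\gamma_{i}$ or more, she takes it and leaves. Each other agent conditions her lottery on the event that the set avoids $a$. This event has probability at least $1-1/n'>0$, so the new load is at most
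\begin{equation}
\frac{1/n'}{1-1/n'}=\frac{1}{n'-1}. \label{cond}
\end{equation}
If a single agent is left, she gets a superset of a set of her lottery. Otherwise all remaining goods are worth less than $\gamma_{i}$ to each remaining agent $i$. Every set $B$ of her lottery then has $u_{i}^{3}(B)\geq9\gamma_{i}-3\gamma_{i}=6\gamma_{i}$, and Proposition 1 applies.\smallskip

\textit{Statement} $iii)$. Let $\Omega'$ be the set of remaining goods. For each remaining agent consider the program
\[
f_{i}=\max\Big\{\sum_{S\subseteq\Omega'}x_{S}u_{i}(S):\ x\geq0,\ \sum_{S}x_{S}\leq1,\ \sum_{S\ni a}x_{S}\leq\frac1{n'}\text{ for all }a\in\Omega'\Big\}.
\]
A demand query separates the constraints of its dual, so the ellipsoid method finds in polynomial time an optimal $x$ with support of polynomial size (see e.g. Claim 2 in \cite{NPS}). Clearly $f_{i}$ is at least the anyprice share of agent $i$ in the current problem. By (\ref{cond}), this share does not decrease when another agent leaves with at most one good. Hence $f_{i}\geq APS(u_{i};n)$ at all times.

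Put $\gamma_{i}=f_{i}/19$. If some agent values a good of $\Omega'$ at $\gamma_{i}$ or more, she takes it and leaves. After each departure we solve the programs again and reset the targets. If a single agent is left, she gets $u_{i}(\Omega')\geq f_{i}$.

Otherwise we reach a problem in which every good is worth less than $\gamma_{i}$ to each agent $i$. Cut each set $S$ in the support of her solution $x$ as follows: add the goods of $S$ one by one to a piece, and start a new piece as soon as the current one is worth $9\gamma_{i}$ or more. This gives $c(S)\geq0$ disjoint complete pieces, each worth between $9\gamma_{i}$ and $10\gamma_{i}$, and a remainder worth less than $9\gamma_{i}$. By subadditivity $u_{i}(S)\leq10\gamma_{i}c(S)+9\gamma_{i}$. Writing $C=\sum_{S}x_{S}c(S)$ we obtain
\[
19\gamma_{i}=f_{i}\leq10\gamma_{i}C+9\gamma_{i},\text{ that is, }C\geq1.
\]
Give probability $x_{S}/C$ to each complete piece of $S$. This lottery has load at most $1/n'$, and its sets are of grade $3$ as in statement $ii)$. Proposition 1 completes the proof. $\blacksquare$\smallskip

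\textit{Remark 2. The constants improve when goods are small. If in statement $ii)$ no good is worth more than $\delta_{i}$ to agent $i$, Proposition 1 directly gives her at least $z_{i}/6-\delta_{i}/2$.}

\section{Concluding comments}

\paragraph{What the agents must reveal}

Raise \& Release only asks for yes/no answers, and the guarantee of an agent does not depend on the sincerity of the others. The algorithm of Section 5 asks for little more. Once the partitions or lotteries are reported, each question compares the utility of a set with $\gamma_{i}$ or $2\gamma_{i}$. Demand queries serve only to replace the reports.

\paragraph{Two open questions}

1) We do not know whether $1/8$ of the maximin share can be reached in polynomial time with demand queries and no reports. The gap between $1/9$ and $1/19$ in Theorem 2 comes entirely from the last step of its proof, where a lottery of high expected utility is cut into a lottery of uniformly good sets.

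2) The best fraction of the maximin share that can be guaranteed is $1/k$ for some integer $2\leq k\leq8$ \cite{FF}, and we leave its value open. By the example after Theorem 1, a better ratio cannot come from improving (\ref{feige}) in general. On the other hand, any future construction of claims with bounded overlap yields an efficient algorithm as soon as the claims themselves can be computed.

\section{Appendix: proof of Lemma 4}

We drop the index $i$ and write $\ell=25n^{3}mk$ for the final length of the list. Let $w(a)=(1+\varepsilon)^{c(a)}$, so that initially $w(\Omega)=m$. A set $T$ of price less than $1$ has $w(T)<w(\Omega)/(nk)$, so appending it multiplies $w(\Omega)$ by less than $1+\varepsilon/(nk)$. At the end, for every good $a$,
\[
(1+\varepsilon)^{c(a)}\leq w(\Omega)\leq m\exp\Big(\frac{\varepsilon\ell}{nk}\Big).
\]
Take logarithms, and use $\ln(1+\varepsilon)\geq\varepsilon/(1+\varepsilon)$ together with $\ln m\leq m=\varepsilon^{2}\ell/(nk)$. This gives
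\[
\frac{c(a)}{\ell}\leq\frac{(1+\varepsilon)^{2}}{nk}.
\]
Finally $(1+\varepsilon)^{2}\leq1+\frac{11}{25n}\leq1+\frac1{2n}\leq n/(n-\frac12)$. So the probability $c(a)/\ell$ that a uniform entry of the list contains $a$ is at most $1/(k(n-\frac12))$. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{AHK} Arora S, Hazan E, Kale S. 2012. The multiplicative weights update method: a meta-algorithm and applications. \textit{Theory of Computing} 8, 121--164.

\bibitem{BEF} Babaioff M, Ezra T, Feige U. 2024. Fair-share allocations for agents with arbitrary entitlements. \textit{Mathematics of Operations Research} 49, 2180--2211.

\bibitem{BL} Bouveret S, Lema\^{\i}tre M. 2016. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \textit{Autonomous Agents and Multi-Agent Systems} 30, 259--290.

\bibitem{Bud} Budish E. 2011. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. \textit{Journal of Political Economy} 119, 1061--1103.

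\bibitem{CFLP} Carr R, Fleischer L, Leung V, Phillips C. 2000. Strengthening integrality gaps for capacitated network design and covering problems. \textit{SODA}.

\bibitem{CCMS} Christodoulou G, Christoforidis V, Mastrakoulis S, Sgouritsa A. 2025. Maximin share guarantees for few agents with subadditive valuations. \textit{IJCAI}; arXiv:2502.05141.

\bibitem{DGS} Demange G, Gale D, Sotomayor M. 1986. Multi-item auctions. \textit{Journal of Political Economy} 94, 863--872.

\bibitem{DLRV} Dobzinski S, Li W, Rubinstein A, Vondr\'{a}k J. 2024. A constant-factor approximation for Nash social welfare with subadditive valuations. \textit{STOC}.

\bibitem{F09} Feige U. 2009. On maximizing welfare when utility functions are subadditive. \textit{SIAM Journal on Computing} 39, 122--142.

\bibitem{F25} Feige U. 2025. From multi-allocations to allocations, with subadditive valuations. arXiv:2506.21493.

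\bibitem{FF} Feige U, Fine A. 2026. Constant-MMS allocations with subadditive valuations. arXiv:2612.31277.

\bibitem{FH} Feige U, Huang S. 2025. Concentration and maximin fair allocations for subadditive valuations. arXiv:2502.13541.

\bibitem{FFGL} Feldman M, Fu H, Gravin N, Lucier B. 2013. Simultaneous auctions are (almost) efficient. \textit{STOC}, 201--210.

\bibitem{GHS} Ghodsi M, Hajiaghayi MT, Seddighin M, Seddighin S, Yami H. 2022. Fair allocation of indivisible goods: beyond additive valuations. \textit{Artificial Intelligence} 303, 103633.

\bibitem{GT} Goldberg A, Tarjan R. 1988. A new approach to the maximum-flow problem. \textit{Journal of the ACM} 35, 921--940.

\bibitem{LS} Li B, Sun A. 2026. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073.

\bibitem{MNP} MacRury C, Neogi R, Pashkovich K, Singla S, Sundaram SM, Swamy C. 2026. Efficient algorithms for online subadditive combinatorial allocations. arXiv:2610.09050.

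\bibitem{NPS} Neogi R, Pashkovich K, Swamy C. 2026. Constant-factor maximin share allocations over subadditive valuations. arXiv:2612.35816.

\bibitem{SS} Seddighin M, Seddighin S. 2025. Beating the logarithmic barrier for the subadditive maximin share problem. \textit{EC}, 764--782; arXiv:2506.05613.

\end{thebibliography}

\end{document}
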